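\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\poly}{\mathrm{poly}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Secret keys and Slepian-Wolf exchange with polylogarithmic loss, via polarization and oblivious transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties observe $n$ samples of a correlated finite source. Polar codes allow them to exchange their data, or to agree on a secret key, efficiently and at the optimal rate, but the components that do not polarize waste a polynomial number of bits. It is shown that interaction reduces the waste to a power of $\log n$. For every source, a deterministic protocol of quasi-linear complexity exchanges the data, each party sending its conditional information content plus polylogarithmically many bits. The best previous overhead was about $n^{1/4}$, with exponential complexity. Secret keys within polylogarithmically many bits of the maximal length are obtained with the same complexity. They are also obtained, with polynomial complexity, against an eavesdropper with degraded side information, under a condition met by all sources of full support. In particular, the exact second-order key length is attained efficiently. The unpolarized components are compressed by a secure two-party computation whose oblivious transfers are taken from the source itself and are consumed without loss.
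\end{abstract}

\section{Introduction}

Ar\i kan's polarization technique \cite{ari,ari3} gives low-complexity codes for compression with side information. It rests on the following phenomenon, stated here in quantitative form. For a bit $S$ and a finite-valued observation $O$, let $\beta(S|O)=2\E\sqrt{p(1-p)}$, where $p=\pp\{S=1|O\}$. This parameter is close to $0$ when $O$ nearly determines $S$, and close to $1$ when $S$ is nearly uniform given $O$.

\begin{thm}\label{polar}
There are absolute constants $\alpha,c_0>0$ such that the following holds. Let $b$ be a power of $2$, let $(S_i,O_i)_{i=1}^b$ be i.i.d., and let $U^b=S^bG_b$ over $\F_2$, where $G_b=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes\log b}$. With $\beta_i=\beta(U_i|U^{i-1},O^b)$,
\[
|\{i: \beta_i(1-\beta_i^2)>2^{-b^\alpha}\}|\le c_0\,b^{1-\alpha}.
\]
\end{thm}

Bounds of this kind are due to \cite{gx,hau}. A short proof of this version is given in Appendix A.

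To describe her data to Bob, Alice transmits the nearly uniform components and lets him guess the nearly deterministic ones. Abbe \cite{abbe} extended polarization to correlated sources and applied it to Slepian-Wolf coding \cite{sw} and to secret key generation \cite{maurer,ac}. He pointed out that the remaining components are the obstacle in key generation: they must be published for reliability, and publishing them harms secrecy. Strong secrecy was later obtained in \cite{srr,cba}, and a polynomial speed of convergence in \cite{la}. With the large kernels of \cite{gry,wd} and privacy amplification \cite{bbcm}, the loss on $n$ samples can be brought down to $n^{1/2+a}$ bits for any $a>0$.

Much finer results are known when complexity is ignored. Hayashi, Tyagi and Watanabe \cite{htw} determined the maximal key length up to $O(\log n)$ bits, including its term of order $\sqrt n$. Tyagi, Viswanath and Watanabe \cite{tvw} found the term of order $\sqrt n$ for the data exchange problem, in which each party must learn the observation of the other. Their protocol, like that of Yang and He \cite{yh}, has an overhead of about $n^{1/4}$ bits. All these protocols are interactive and decode by exhaustive search. Interaction is also common in practical reconciliation, following \cite{bs}, but to our knowledge no efficient protocol was known to reach the second-order limits, even for a binary symmetric source.

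This paper gives efficient protocols that come within a power of $\log n$ of the limit in both problems. For data exchange, this improves on the known overhead even for protocols of unbounded complexity.

The following notation is used.
\begin{itemize}
\item Logarithms are in base $2$, sums of bits are modulo $2$, and $x^i=(x_1,\dots,x_i)$.
\item $(X^n,Y^n,Z^n)$ is i.i.d.\ under a known distribution $\mu$ on a finite set $\X\times\Y\times\Z$. Alice observes $X^n$, Bob observes $Y^n$ and Eve observes $Z^n$.
\item For sequences $x,y$ of equal length, $h(x|y)=\sum_i\log 1/\mu(x_i|y_i)$. The quantities $h(y|x)$ and $h(x|z)$ are defined likewise.
\item $n\ge2$, $\e\in(0,1/2]$ and $\ell=\lceil\log(n/\e)\rceil$. Implicit constants depend only on $\mu$ unless stated otherwise, and $\poly(\ell)$ stands for $\ell^{O(1)}$.
\item $Q$ is the standard Gaussian tail function. Distances between distributions are in total variation.
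\end{itemize}

\subsection{Comment on the unpolarized components}

If Bob gives probability $p(u)$ to the true value $u$ of a component, he should learn it for $\log 1/p(u)$ bits. Arithmetic coding achieves this when Alice knows $p$. Here $p$ depends on Bob's data, and telling it to Alice costs both communication and secrecy.

We let the parties run the arithmetic encoder as a secure two-party computation \cite{gmw}, with $u$ as Alice's input and $p$ as Bob's. This uses many oblivious transfers, each requiring one bit of communication in each direction, and so it appears to cost far more than it saves. Two observations remove the cost.

First, the transfers can be made from other samples of the source. The bit that Alice sends is then masked by a function of these samples which is uniform for Bob. At the end of the computation Bob knows the value that was masked, and so he learns the mask. He has received one bit of information about $X^n$ for one bit of communication, and nothing is wasted. The same holds in the other direction.

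Second, making a transfer requires Bob to learn some functions of Alice's data, which must again be done without waste. By Theorem \ref{polar}, only a small fraction of these bits need the secure computation. One transfer therefore pays for two new ones, and a polylogarithmic initial stock suffices.

The ingredients are classical. Precomputed transfers are from \cite{beaver}. Transfers were built from noisy correlations in \cite{ck,cmw}, and in the presence of a wiretapper in \cite{mdpd}. Polarization is combined with entropy coding in \cite{sbpw}, for channel simulation. The new points are that transfers can be produced and consumed at no information cost, and that this removes the loss of polar codes.

\subsection{Comment on the model}

Both parties follow the protocol, and communicate over a noiseless public channel. No computational assumption is made on Eve. The next speaker and the end of the protocol are determined by the bits sent so far, so that the transcripts $\tau$ satisfy Kraft's inequality $\sum_\tau2^{-|\tau|}\le1$. To ensure this, each of our $\poly(\ell)$ messages is preceded by its length; this adds $\poly(\ell)$ bits and is not mentioned again. We write $T$ for the random transcript, and $|T|_A$ and $|T|_B$ for the numbers of bits sent by Alice and by Bob.

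As usual for successive decoding, an arithmetic operation or comparison on probabilities counts as one operation. All other operations are on bits. Every probability that we compute concerns $\poly(\ell)$ samples, so for rational $\mu$ the stated bounds also hold for the bit complexity.

\section{Results}

\subsection{Compression results}

\begin{thm}\label{exchange}
For every distribution $\mu$ on $\X\times\Y$ there is a constant $c$ such that, for all $n$ and $\e$, the polar-exchange protocol of Section \ref{compression} has the following property. With probability at least $1-\e$, Bob recovers $X^n$, Alice recovers $Y^n$, and
\[
|T|_A\le h(X^n|Y^n)+\ell^c,\qquad |T|_B\le h(Y^n|X^n)+\ell^c .
\]
The protocol is deterministic, has at most $\ell^c$ rounds and has complexity at most $n\ell^c$.
\end{thm}

No code has to be constructed in advance. The total length is optimal for almost every realization, as shown by the following variant of the converse in \cite{tvw}. Let $h_\triangle=h(X^n|Y^n)+h(Y^n|X^n)$.

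\begin{prop}\label{converse}
For any protocol and any $\gamma>0$, the probability that both parties recover correctly and $|T|\le h_\triangle-\gamma$ is at most $2^{-\gamma/2}$.
\end{prop}

\begin{corol}\label{cor1}
Let $H_\triangle=H(X|Y)+H(Y|X)$ and $V_\triangle=\mathrm{Var}(h(X|Y)+h(Y|X))$. Fix $a>0$ and $\sigma\in(0,1)$. With complexity $n(\log n)^{O(1)}$, the data can be exchanged
\begin{itemize}
\item with error probability $n^{-a}$ and expected length at most $nH_\triangle+(\log n)^{O(1)}$;
\item with error probability $\sigma$ and worst-case length at most $nH_\triangle+\sqrt{nV_\triangle}\,Q^{-1}(\sigma)+(\log n)^{O(1)}$.
\end{itemize}
In the second case, every protocol needs $nH_\triangle+\sqrt{nV_\triangle}\,Q^{-1}(\sigma)-O(\log n)$ bits.
\end{corol}

Here and in Corollary \ref{cor2}, $n\to\infty$ and the constants may also depend on $a$ and $\sigma$.

\subsection{Secrecy results}

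When Eve has side information, revealing $Y^n$ to Alice is in general wasteful. Bob's messages should instead look uniform even to someone who knows both $X^n$ and $Z^n$. This needs a condition on the source. Let $\pi_Y=\mu(\cdot|Y)$ be Bob's posterior distribution of $X$.

\begin{definition}
The distribution $\mu$ is \emph{regular} if either $\pi_Y$ is almost surely a function of $X$, or $\pi_Y$ is not almost surely a function of $(X,Z)$.
\end{definition}

Every $\mu$ with constant $Z$ is regular. So is every $\mu$ of full support, since in that case a function of $Y$ that is also a function of $(X,Z)$ is constant.

\begin{thm}\label{blind}
For every regular $\mu$ there is a constant $c$ such that the following holds for all $n$ and $\e$. There is a protocol with at most $\ell^c$ rounds, and an event $E$ of probability at least $1-\e$ (possibly involving auxiliary randomness), such that
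\begin{itemize}
\item on $E$, Bob recovers $X^n$ and $|T|_A\le h(X^n|Y^n)+\ell^c$;
\item $\pp\{T=\tau,\,E\,|\,X^n=x,Z^n=z\}\le2^{-|\tau|_B+\ell^c}$ for all $\tau$ and all $(x,z)$ of positive probability.
\end{itemize}
The complexity is at most $(n/\e)^c$, and at most $n\ell^c$ if $Z$ is constant.
\end{thm}

Keys $K_A,K_B\in\F_2^k$ are \emph{$\sigma$-secure} if the distribution of $(K_A,K_B,Z^n,T)$ is within distance $\sigma$ of that of $(K,K,Z^n,T)$, where $T$ is the entire public communication and $K$ is uniform and independent of $(Z^n,T)$. This criterion \cite{tw} covers both reliability and strong secrecy. Let $\imath_n=h(X^n|Z^n)-h(X^n|Y^n)$.

\begin{thm}\label{key}
For every regular $\mu$ there is a constant $c$ such that, for all $n$, $\e$ and $\lambda$, the polar-key protocol of Section \ref{secrecy} produces keys of length at least $\lambda-\ell^c$ that are $\sigma$-secure with
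\[
\sigma=\pp\{\imath_n<\lambda\}+2\e .
\]
It has at most $\ell^c$ rounds. Its complexity is at most $(n/\e)^c$, and at most $n\ell^c$ if $Z$ is constant.
\end{thm}

If $X-Y-Z$ is a Markov chain, $\imath_n$ is the information density of $X^n$ and $Y^n$ given $Z^n$. The conditional independence testing bound of \cite{tw} then states that, whenever $\pp\{\imath_n\le\lambda\}\ge\sigma+2\e$, no protocol produces $\sigma$-secure keys longer than $\lambda+3\log(1/\e)$. Hence Theorem \ref{key} is optimal up to $\poly(\ell)$ bits of key and $4\e$ in security.

\begin{corol}\label{cor2}
Let $\mu$ be regular with $X-Y-Z$, let $V=\mathrm{Var}(h(X|Z)-h(X|Y))$ and fix $\sigma\in(0,1)$. Then $\sigma$-secure keys of length
\[
nI(X;Y|Z)-\sqrt{nV}\,Q^{-1}(\sigma)-(\log n)^{O(1)}
\]
are generated in polynomial time, and in time $n(\log n)^{O(1)}$ if $Z$ is constant. If $Z$ is constant and the key length is allowed to be a function of the transcript, then for every $a>0$, $n^{-a}$-secure keys of expected length at least $nI(X;Y)-(\log n)^{O(1)}$ are generated in time $n(\log n)^{O(1)}$.
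\end{corol}

The first two terms in the display are those of the optimum found in \cite{htw}. In the last statement, the gap to the secret key capacity is $1/n$ up to logarithmic factors.

\section{Compression}\label{compression}

\subsection{Arithmetic coding with private probabilities}

A \emph{transfer} consists of two bits $(R_0,R_1)$ held by Alice and two bits $(C,\hat R)$ held by Bob. It is \emph{correct} if $\hat R=R_C$. We call $C$ its \emph{choice} and $D=R_0+R_1$ its \emph{difference}.

\begin{lemma}\label{arith}
Let $L\le n$. Suppose that Alice holds $u\in\F_2^L$ and that Bob holds distributions $p_1,\dots,p_L$ on $\F_2$. Put $h_p(u)=\sum_{a=1}^L\log1/p_a(u_a)$.
\begin{enumerate}
\item If Alice also knows $p$, she can convey $u$ with at most $h_p(u)+O(\ell)$ bits.
\item Otherwise, she can convey $u$ using at most $L\ell^{c_1}$ correct transfers, where $c_1$ is an absolute constant and the number used depends only on $L$ and $\ell$. Each party sends one bit per transfer used. In addition, Alice sends at most $h_p(u)+O(\ell)$ bits and Bob sends $O(\ell)$ bits. At the end Bob knows the difference of every transfer used. The choices of these transfers can be computed from $u$, $p$, Alice's bits $(R_0,R_1)$ and the transcript.
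\end{enumerate}
All computations are deterministic, with complexity $L\,\poly(\ell)$ and $\poly(\ell)$ rounds.
\end{lemma}

The proof is given in Appendix B.

\subsection{Cells}

The samples are divided into cells, each of which yields one transfer. Set $r_0=3+\lceil\log|\X|\rceil$ and $\delta=\e/(3r_0n)$, so that $\log(1/\delta)=O(\ell)$.

\begin{definition}\label{cell}
A \emph{cell} consists of $g$ samples $(\bX,\bY,\bZ)$, a possibly empty string $\Omega$ of private coins of Bob, and
\begin{enumerate}
\item a binary word $S^{(1)}$, which is a function of $\bX$;
\item a message $M$ and a bit $C$, which are functions of $(\bY,\Omega,S^{(1)})$;
\item a binary word $S^{(2)}$ and bits $R_0,R_1$, which are functions of $(\bX,M)$;
\item a bit $\hat R$, which is a function of $O=(\bY,\Omega,S^{(1)},S^{(2)})$.
\end{enumerate}
Let $D=R_0+R_1$ and let $S^{(3)}$ be the symbol-by-symbol binary encoding of $\bX$. The three words have fixed lengths. The \emph{script} of the cell is the word $S=(S^{(1)},S^{(2)},D,S^{(3)})$. We denote its length by $r$ and its bits by $S_1,\dots,S_r$, and we put $O_k=(\bY,\Omega,S_1,\dots,S_{k-1})$. We require that
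\begin{align}
&g\le\poly(\ell),\qquad r\le r_0g,\label{size}\\
&\pp\{\hat R\ne R_C\}\le\delta,\label{correct}\\
&\E\,|2\pp\{D=1|O\}-1|\le\delta^2.\label{hidden}
\end{align}
An \emph{evaluation} of the cell is the computation of one of the above functions, or of one of the probabilities $\pp\{S_k=1|O_k\}$.
\end{definition}

The following construction ignores $Z$ and uses no coins.

\medskip\noindent
{\bf First cell.} Assume that $\pi_Y$ is not a function of $X$. Then there are $x_0,y_0,y_1$ with $\mu(x_0,y_0)>0$, $\mu(x_0,y_1)>0$ and $\pi_{y_0}\ne\pi_{y_1}$. Hence there is $x_1$ with
\begin{equation}\label{minor}
\mu(x_0,y_0)\mu(x_1,y_1)\ne\mu(x_1,y_0)\mu(x_0,y_1).
\end{equation}
Exchanging $y_0$ and $y_1$ if needed, we may assume that $\mu(x_1,y_0)>0$.

A pair of samples is \emph{mixed} if its $X$-values are $(x_0,x_1)$ or $(x_1,x_0)$. Its \emph{orientation} is then $0$ or $1$, respectively. A mixed pair is \emph{blank} if its $Y$-values are $(y_0,y_0)$, and \emph{informative} if they are $(y_0,y_1)$ or $(y_1,y_0)$. Divide the cell into quadruples, each made of two pairs numbered $0$ and $1$. A quadruple is \emph{marked} if both pairs are mixed. It is \emph{good} if, moreover, one pair is blank and the other is informative.

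The word $S^{(1)}$ indicates the marked quadruples. Let $t$ be the number of good quadruples, let $C_i$ be the number of the informative pair in the $i$th one, and set $C=C_1$. The message $M$ says which marked quadruples are good, and lists $C_i+C$ for $2\le i\le t$. For $j\in\F_2$, let $R_{j,i}$ be the orientation of pair number $j+C_i+C$ in the $i$th good quadruple, and set $R_j=R_{j,1}$. The word $S^{(2)}$ lists the bits $R_{j,i}+R_j$, padded with zeros to length $g/2$. The bits $R_{C,i}$ are the orientations of the informative pairs. Bob guesses each of them by its likelier value given that pair's $Y$-values, adds $R_{C,i}+R_C$, and takes the majority as $\hat R$. If $t=0$, the four bits of the transfer are set to $0$.

\begin{lemma}\label{cell1}
For a suitable $g=O(\ell)$ this is a cell, with $\pp\{t=0\}\le\delta$ and with evaluations of complexity $\poly(\ell)$.
\end{lemma}

\subsection{The protocols}

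Fix a cell construction. Let $b$ be the smallest power of $2$ such that
\begin{equation}\label{b}
b^\alpha\ge\max\{2c_0r\ell^{c_1},\ \log(2/\delta^3)\}.
\end{equation}
Thus $b\le\poly(\ell)$. Form $b\lfloor n/(gb)\rfloor$ cells with independent coins, and divide them into \emph{batches} $0,1,\dots,J$. Batch $j$ has $2^jb$ cells, except that the last batch may have a smaller multiple of $b$. Then $J\le\ell$, and fewer than $gb$ samples are left over. If $n<gb$, all the samples are left over.

\medskip\noindent
{\bf Disclosing a script bit.} Suppose that Alice knows $S_k$ and Bob knows $O_k$ for every cell of batch $j$. If $j=0$, Alice sends the bits $S_k$ as they are. If $j\ge1$ and the batch has $Lb$ cells, she arranges these bits in an $L\times b$ matrix and multiplies it on the right by $G_b$, obtaining a matrix $U$. For $i=1,\dots,b$, Bob computes, for each row $a$, the distribution $p_{a,i}$ of $U_{a,i}$ given $U_{a,1},\dots,U_{a,i-1}$ and the variables $O_k$ of the cells in that row. He announces the first of the following cases that applies.
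\begin{enumerate}
\item[(a)] $\min\{p_{a,i}(0),p_{a,i}(1)\}\le\delta$ for all $a$. Bob takes the likelier value of each entry of column $i$.
\item[(b)] $|2p_{a,i}(1)-1|\le\delta$ for all $a$. Alice sends column $i$ as it is.
\item[(c)] Otherwise, column $i$ is conveyed by Lemma \ref{arith}(2), with the next unused transfers of batch $j-1$.
\end{enumerate}
Bob then multiplies by $G_b^{-1}=G_b$. A word is disclosed by disclosing its bits in order.

\medskip\noindent
{\bf Polar-reconciliation protocol.}\\
(1) For $j=0,\dots,J$: Alice discloses $S^{(1)}$ for batch $j$, Bob sends the messages $M$ of the batch, and Alice discloses $S^{(2)}$. The transfers of batch $j$ are now available.\\
(2) For $j=J,\dots,0$: Alice sends the differences of the unused transfers of batch $j$, and then discloses $S^{(3)}$ for the batch.\\
(3) Alice sends her leftover samples.

\medskip
In step (2), Bob already knows the differences of the used transfers, by Lemma \ref{arith}. The protocol stops if the transfers run out. If an earlier error leaves a quantity undefined, a default value is used.

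\begin{prop}\label{main}
The polar-reconciliation protocol has $\poly(\ell)$ rounds. Apart from sending the messages $M$, it requires $n\,\poly(\ell)$ operations and $O(n)$ cell evaluations. There is an event $E_0$ of probability at least $1-\e+n\delta$ on which:
\begin{enumerate}
\item Bob recovers $X^n$, and $|T|_A\le h(X^n|Y^n)+\poly(\ell)$;
\item Bob sends the messages $M$, one bit per used transfer, and $\poly(\ell)$ other bits;
\item for $j\ge1$, the choices of the used transfers of batch $j-1$ are a function of $X^n$, $T$ and the variables $(\bY,\Omega)$ of batch $j$. These functions are computable within the same complexity.
\end{enumerate}
\end{prop}

The \emph{label} of a quadruple in the first cell is $*$ if it is not good, and the number of its informative pair otherwise.

\medskip\noindent
{\bf Polar-exchange protocol.} If $\pi_Y$ is a function of $X$, Alice knows Bob's probabilities. She sends $X^n$ by Lemma \ref{arith}(1), and Bob replies with $Y^n$ in the same way. Otherwise:\\
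(1) Run polar-reconciliation with the first cell. In each batch, Bob uses Lemma \ref{arith}(1) to say which marked quadruples are good, and sends the bits $C_i+C$ as they are.\\
(2) For $j=J,\dots,0$: Bob sends the choices of the unused transfers of batch $j$. He then sends his samples of the batch by Lemma \ref{arith}(1), using their distribution given Alice's samples and the labels.\\
(3) Bob sends his leftover samples.

\medskip
Here, independent symbols or quadruples are sent in $O(1)$ passes, one for each bit of their binary encoding, with probabilities conditioned on the earlier passes.

\section{Secrecy}\label{secrecy}

\subsection{A cell whose message is hidden from Alice and Eve}

In the first cell, the positions of the good quadruples may be correlated with Eve's samples. We now give a cell for which $(M,C)$ is almost uniform given $(\bX,\bZ)$. Bob names a parity of Alice's data that he can guess. He specifies it only modulo a few random parities, which are enough to hide where his information is reliable, but not enough to teach him all of Alice's bits.

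Assume that $\pi_Y$ is not a function of $(X,Z)$. Choose $x_0$ such that $\mu(x_0|Y)$ is not a function of $(X,Z)$, and let $W$ be the indicator of $X=x_0$. Writing $\mu_W(\cdot|y)$ for the distribution of $W$ given $Y=y$, define
\[
\rho=\frac{\mu_W(W+1|Y)}{\mu_W(W|Y)},\qquad
\gamma_1=\E\rho^{1/2},\qquad
\gamma_0=\E\bigl[(\E[\rho^{1/4}|X,Z])^2\bigr].
\]
Given $W$, the variables $\rho$ and $\mu(x_0|Y)$ determine each other, so $\rho$ is not a function of $(X,Z)$. Jensen's inequality is therefore strict, and
\begin{equation}\label{jensen}
0<\gamma_0<\gamma_1=\beta(W|Y)\le1 .
\end{equation}
For an integer $s$, set
\[
\theta=(\gamma_1/\gamma_0)^s,\qquad \nu=(\gamma_0\gamma_1)^{s/2},\qquad m=\lfloor1/(4\nu)\rfloor .
\]

\noindent
{\bf Second cell.} The parameters are integers $s,t,d$. The cell has $t$ \emph{blocks}, each block has $m$ \emph{groups}, and each group has $s$ samples.

For each group, $S^{(1)}$ lists $W_2+W_1,\dots,W_s+W_1$. This leaves Bob with two candidates for $W^s$. The ratio of the posterior probability of the wrong one to that of the true one is $\Lambda=\rho_1\cdots\rho_s$. The group is \emph{doubtful} if $1/\theta<\Lambda<\theta$, which Bob can decide. In a given block, let $u\in\F_2^m$ be the vector of the bits $W_1$ of the groups, and let $\hat u$ be the vector of their likelier values.

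Bob draws a uniform bit $C$ for the whole cell. For each block he draws, independently and uniformly, $F\in\F_2^{d\times m}$, $\omega\in\F_2^d$ and $\xi',f'\in\F_2^m$. He obtains $\xi$ from $\xi'$ by setting the coordinates of the doubtful groups to zero, and puts
\[
f_C=\xi+F^{\top}\omega,\qquad f_{C+1}=f' .
\]
The message $M$ lists $(F,f_0,f_1)$ for all blocks. Let $R_{j,i}$ be the value of $f_j\cdot u$ in block $i$, and set $R_j=R_{j,1}$. The word $S^{(2)}$ lists $Fu$ for each block and all the bits $R_{j,i}+R_j$. Bob estimates $R_{C,i}$ by $\xi\cdot\hat u+\omega\cdot Fu$, adds $R_{C,i}+R_C$, and takes the majority over the blocks as $\hat R$.

\begin{lemma}\label{cell2}
For suitable $t,d=O(\ell)$ and $s=O(\log\ell)$ this is a cell, with evaluations of complexity $(n/\e)^{O(1)}$. Moreover, the distribution of $(\bX,\bZ,M,C)$ is within distance $\delta$ of the one in which $(M,C)$ is a uniform binary string independent of $(\bX,\bZ)$.
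\end{lemma}

\subsection{The key protocol}

The protocol of Theorem \ref{blind} is chosen as follows. If $Z$ is constant, use polar-exchange. If not, and $\pi_Y$ is a function of $X$, Alice sends $X^n$ by Lemma \ref{arith}(1) and Bob is silent. In the remaining case $\pi_Y$ is not a function of $(X,Z)$, by regularity. Then use polar-reconciliation with the second cell, the messages $M$ being sent as they are.

\medskip\noindent
{\bf Polar-key protocol.} Let $\Delta$ be the bound $\ell^c$ of Theorem \ref{blind}, and let $k=\max\{0,\lfloor\lambda-2\Delta-2\ell\rfloor\}$.\\
(1) Run the protocol of Theorem \ref{blind}.\\
(2) Alice publishes a uniformly random binary Toeplitz matrix with $k$ rows. She applies it to the binary encoding of $X^n$ to obtain $K_A$, and Bob applies it to his estimate to obtain $K_B$.

\medskip
We may assume that $\lambda=O(n)$, since otherwise the security bound of Theorem \ref{key} is vacuous. Step (2) is then a polynomial multiplication of complexity $n\,\poly(\ell)$.

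\begin{remark}
The exponents $c$ are large and have not been optimized, so the results are asymptotic. The method relies on interaction and gives nothing for one-way codes. It also leaves open the sources that are not regular, quasi-linear complexity when Eve has side information, and the case of more than two terminals.
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{main}}

At most $rbJ\le\poly(\ell)$ columns are processed, each in $\poly(\ell)$ rounds. The distributions $p_{a,i}$ of one row are obtained from $b$ cell evaluations by the $O(b\log b)$ recursion of successive decoding \cite{ari,ari3}. The scripts have at most $r_0n$ bits in all. With Lemma \ref{arith}, this gives the complexity.

\medskip\noindent\emph{The event $E_0$.}
The scripts, the transfers, the matrices $U$ and the distributions $p_{a,i}$ are functions of the samples and the coins. They are defined whether or not the protocol computes them correctly, and we refer to these true values. The cells are i.i.d., so Theorem \ref{polar} applies to each row, for each $k$.

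Call a column \emph{polarized} if $\beta_i(1-\beta_i^2)\le2^{-b^\alpha}$. One of the two factors is at least $1/2$, so by \eqref{b} a polarized column has $\beta_i\le\delta^3$ or $1-\beta_i^2\le\delta^3$. For each entry, with $p=p_{a,i}(1)$,
\[
\E\min\{p,1-p\}\le\beta_i,\qquad \E(2p-1)^2=1-4\E\, p(1-p)\le1-\beta_i^2 .
\]
By Markov's inequality, in the first case the entry satisfies the inequality in (a), and in the second case the inequality in (b), except with probability $\delta$.

Let $E_0$ be the event that
\begin{itemize}
\item every entry of every polarized column satisfies the corresponding inequality;
\item every entry satisfies $p_{a,i}(U_{a,i})>\delta$;
\item every transfer is correct and satisfies $|2\pp\{D=1|O\}-1|\le\delta$.
\end{itemize}
Each entry violates the second condition with probability at most $\delta$. By \eqref{correct} and \eqref{hidden}, each cell violates the third with probability at most $2\delta$. Hence $\pp(E_0^c)\le(2r_0+2)n\delta\le\e-n\delta$.

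\medskip\noindent\emph{Correctness.}
Assume $E_0$, and suppose that all values computed so far are the true ones. A column in case (a) is guessed correctly, and one in case (b) is received. Case (c) occurs only for unpolarized columns. If batch $j$ has $Lb$ cells, its disclosures in steps (1) and (2) together therefore need at most
\[
r\cdot c_0b^{1-\alpha}\cdot L\ell^{c_1}\le Lb/2
\]
transfers. Batch $j-1$ has at least that many, and they are correct, so these columns are also conveyed correctly. When step (2) reaches batch $j$, all disclosures for batch $j+1$ are finished, and Bob obtains the difference of every transfer of batch $j$. Thus he knows $O_k$ whenever $S_k$ is disclosed. By induction, all computed values are the true ones, and Bob recovers $X^n$.

\medskip\noindent\emph{Alice's communication.}
Set aside for now the bit sent with each used transfer. Then column $i$ costs at most
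\[
\sum_{a=1}^L\log\frac1{p_{a,i}(U_{a,i})}+2\delta L+O(\ell)
\]
bits in each of the three cases. In case (b), this holds because $p_{a,i}(U_{a,i})\le(1+\delta)/2$ and $\log(1+\delta)\le2\delta$. By the chain rule, the invertibility of $G_b$ and the independence of the cells,
\[
\sum_{a,i}\log\frac1{p_{a,i}(U_{a,i})}=\sum_{\text{cells of the batch}}\log\frac1{\pp(S_k|O_k)},
\]
where $\pp(S_k|O_k)$ is the conditional probability of the realized value.

For each cell, Alice sends exactly one further bit: the bit sent with its transfer if the transfer is used, and $D$ itself otherwise. We charge it to the position of $D$ in the script of that cell, since $1\le\log1/\pp(D|O)+2\delta$ on $E_0$. Each script position is thus charged its conditional information, up to the stated errors. Given $(\bY,\Omega)$, the script and $\bX$ determine each other, and $\Omega$ is independent of the samples. Hence
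\[
\sum_{k=1}^r\log\frac1{\pp(S_k|O_k)}=\log\frac1{\pp(S|\bY,\Omega)}=h(\bX|\bY).
\]
Batch $0$ and the leftover samples cost $O(gb)$ bits. Altogether,
\[
|T|_A\le h(X^n|Y^n)+2\delta r_0n+O(\ell\, rbJ)+O(gb),
\]
which proves item 1.

Item 2 holds because Bob's other bits amount to $O(\ell)$ per column. For item 3, note that $X^n$ and the messages $M$ determine the matrices $U$ and Alice's bits in all the transfers. Together with the variables $(\bY,\Omega)$ of batch $j$, they also determine the distributions $p_{a,i}$ of that batch. Lemma \ref{arith}(2) then gives the choices of the transfers used for batch $j$. \qed

\subsection{Proof of Theorem \ref{exchange}}

\begin{proof}[Proof of Lemma \ref{cell1}]
Whatever its orientation, a mixed pair is blank with probability $q_0=\mu(y_0|x_0)\mu(y_0|x_1)$, and informative with probability $q_1=\mu(y_0|x_0)\mu(y_1|x_1)+\mu(y_1|x_0)\mu(y_0|x_1)$. Both are positive. Therefore:
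\begin{equation}\label{labels}
\parbox{0.85\textwidth}{Given $\bX$, the labels are independent, and a marked quadruple has each of the labels $0$ and $1$ with probability $q_0q_1$.}
\end{equation}
In particular, $t$ is binomial with mean proportional to $g$, and it is at least half its mean except with probability exponentially small in $g$. Given the labels, Bob's guesses of the orientations of the informative pairs are independently correct with a fixed probability, which exceeds $1/2$ by \eqref{minor}. So $\pp\{\hat R\ne R_C\}$ is also exponentially small in $g$.

Given $\bY$ and $S^{(1)}$, the bits $R_{C+1,i}$ are the orientations of blank pairs. They are independent, uniform, and independent of the bits $R_{C,i}$. If $t\ge1$, the bit $R_{C+1}$ is therefore uniform given $(O,R_C)$, and $D$ is uniform given $O$. The left side of \eqref{hidden} is thus at most $\pp\{t=0\}$. A suitable $g=O(\log1/\delta)$ gives \eqref{correct}, \eqref{hidden} and $\pp\{t=0\}\le\delta$, and \eqref{size} is immediate.

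Finally, fix $\bY$. The event that the script has a given prefix splits into at most four events, according to the values of $R_0$ and $R_1$, and each of these is an intersection of conditions on single quadruples. Its probability is therefore a sum of at most four products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
If $\pi_Y$ is a function of $X$, the claim follows from Lemma \ref{arith}(1). Otherwise, with probability at least $1-\e$, the event $E_0$ holds and every cell has $t\ge1$. Assume this. Proposition \ref{main} gives Bob's recovery and the bound on $|T|_A$.

Alice recovers the batches in the order $J,\dots,0$. No transfer of batch $J$ is used. For $j<J$, once she knows Bob's samples in batch $j+1$, item 3 of Proposition \ref{main} gives her the choices of the used transfers of batch $j$. Bob sends the other choices. From $M$ and $C$ she obtains all the labels. She then knows the distribution with which Bob encodes his samples, which is a product over the quadruples, and she can decode them.

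We count Bob's bits, up to $\poly(\ell)$ in total. For a cell, let $N$ be the list of labels and $\mathcal G$ the set of good quadruples. By \eqref{labels}, the indicators of goodness of the marked quadruples are i.i.d.\ Bernoulli$(2q_0q_1)$ given $\bX$. Both parties know this distribution, so $\mathcal G$ costs $\log1/\pp(\mathcal G|\bX)$ bits. Bob also sends the $t-1$ bits $C_i+C$, and exactly one more bit: the bit sent with the transfer if it is used, and $C$ otherwise. By \eqref{labels}, these $t$ bits equal $\log1/\pp(N|\bX,\mathcal G)$. His samples then cost $\log1/\pp(\bY|\bX,N)$. The three terms add up to $h(\bY|\bX)$. Summing over the cells gives the bound on $|T|_B$. The bounds on rounds and complexity follow from Proposition \ref{main} and Lemmas \ref{arith} and \ref{cell1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
By conditioning on the coins, we may assume that the protocol is deterministic. The inputs with transcript $\tau$ form a rectangle $A_\tau\times B_\tau$, and these rectangles are disjoint. Within one rectangle, the pairs $(x,y)$ for which both parties succeed form a matching. We also have $\mu^n(x,y)=\sqrt{\mu^n(x)\mu^n(y)}\,2^{-h_\triangle/2}$. Applying the Cauchy--Schwarz inequality on each matching, and then over $\tau$, the probability in question is at most
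\[
\sum_\tau\sqrt{\mu^n(A_\tau)\mu^n(B_\tau)}\;2^{-(|\tau|+\gamma)/2}\le2^{-\gamma/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For the first item take $\e=n^{-a-1}$, and note that the length never exceeds the complexity $n\ell^c$. For the second take $\e=1/n$, and stop the protocol when its length reaches $\lambda+2\ell^c$. The error probability is at most $\pp\{h_\triangle>\lambda\}+1/n$, and the Berry--Esseen theorem gives the value of $\lambda$. The lower bound follows in the same way from Proposition \ref{converse} with $\gamma=2\log n$. If $V_\triangle=0$, then $h_\triangle$ is constant and no normal approximation is needed.
\end{proof}

\subsection{Proof of Theorem \ref{blind}}

\begin{proof}[Proof of Lemma \ref{cell2}]
\emph{One group.} Let $\phi$ be the probability that the group is doubtful given its $X$- and $Z$-samples. If the group is not doubtful and Bob's guess is wrong, then $\Lambda\ge\theta$. By Markov's inequality,
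\begin{equation}\label{group}
\pp\{\Lambda\ge\theta\}\le\theta^{-1/2}\gamma_1^s=\nu,\qquad
\E\phi^2\le\E\bigl[(\theta^{1/4}\E[\Lambda^{1/4}|X^s,Z^s])^2\bigr]=\theta^{1/2}\gamma_0^s=\nu .
\end{equation}
The collision probability of Bob's posterior on the two candidates has mean $1-\kappa$, where
\[
\kappa=\E\frac{2\Lambda}{(1+\Lambda)^2}=\gamma_1^s\,\widetilde\E\frac{2\Lambda^{1/2}}{(1+\Lambda)^2}.
\]
Here $\widetilde\E$ refers to i.i.d.\ samples whose distribution is tilted by $\rho^{1/2}/\gamma_1$. The tilted probability of $(W,Y)=(w,y)$ is $\mu(y)\sqrt{\mu_W(0|y)\mu_W(1|y)}/\gamma_1$, which does not depend on $w$. So $\log\rho$ is bounded and symmetric under the tilted distribution. By Chebyshev's inequality, $|\log\Lambda|=O(\sqrt s)$ with tilted probability at least $1/2$. Hence $\kappa\ge\gamma_1^s2^{-O(\sqrt s)}$ and, for large $s$,
\[
m\kappa\ge(\gamma_1/\gamma_0)^{s/2}\,2^{-O(\sqrt s)} .
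\]

\emph{Parameters.} Take $t=\lceil8\ln(1/\delta)\rceil$, then the least $d$ with $2t2^{-d/2}\le\delta^2$, then the least $s$ with $m\kappa\ge2d$. We have $t,d=O(\ell)$. By \eqref{jensen}, $s=O(\log\ell)$, and so $m\le\poly(\ell)$. Since $\kappa\le1/2$, we have $m\ge4d$. Thus $S^{(2)}$ has $t(d+2)\le g$ bits, where $g=tms$, and \eqref{size} holds.

\emph{Correctness.} The estimate of $R_{C,i}$ can be wrong only if block $i$ contains a group with $\Lambda\ge\theta$. These events are independent, and each has probability at most $m\nu\le1/4$. By Hoeffding's inequality, the majority is wrong with probability at most $e^{-t/8}\le\delta$.

\emph{The difference.} Consider one block, and fix $\bY$, $S^{(1)}$ and all coins except the vector $f'$ of this block. Let $P$ be the posterior distribution of $u$, and let $\psi(u)=(Fu,f_C\cdot u)\in\F_2^{d+1}$. As $f'$ is uniform and independent, two applications of the Cauchy--Schwarz inequality give
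\[
\E_{f'}\sum_{v}\Bigl|\sum_{u:\psi(u)=v}P(u)(-1)^{f'\cdot u}\Bigr|
\le\sum_v\Bigl(\sum_{u:\psi(u)=v}P(u)^2\Bigr)^{1/2}
\le\Bigl(2^{d+1}\sum_uP(u)^2\Bigr)^{1/2}.
\]
The groups are independent, so $\E\sum_uP(u)^2=(1-\kappa)^m\le2^{-2d}$. Hence, at a cost of $2^{-d/2}$ in distance, $R_{C+1,i}=f'\cdot u$ may be replaced by a uniform bit independent of $\bY$, $S^{(1)}$, $\Omega$ and $\psi(u)$. The blocks are independent given $C$, so this can be done in all blocks at a total cost of $t2^{-d/2}$. After the replacement, $R_{C+1}$ is uniform given $(O,R_C)$, and $D$ is uniform given $O$. Therefore
\[
\E\,|2\pp\{D=1|O\}-1|=\sum_o|\pp\{O=o,D=1\}-\pp\{O=o,D=0\}|\le2t2^{-d/2}\le\delta^2 .
\]

\emph{The message.} Consider one block, and condition on $\bX$, $\bZ$ and $F$. The groups are then independently doubtful, with probabilities $\phi_1,\dots,\phi_m$. The Fourier coefficient at $v\in\F_2^m$ of the distribution of $\xi+F^\top\omega$ is
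\[
\mathbf 1\{Fv=0\}\prod_{a:v_a=1}\phi_a .
\]
By Parseval's identity, the $\chi^2$-divergence of this distribution from the uniform one is the sum of the squares of these coefficients over $v\ne0$. Since $\pp\{Fv=0\}=2^{-d}$ for $v\ne0$, \eqref{group} shows that the mean divergence is at most
\[
2^{-d}\bigl((1+\nu)^m-1\bigr)\le2^{-d}.
\]
So, at a total cost of $t2^{-d/2}\le\delta$, the triples $(F,\xi+F^\top\omega,f')$ of all blocks may be replaced by a uniform string independent of $(\bX,\bZ)$. The bit $C$ is independent of all these variables, and only determines the order in which the two vectors are listed. After the replacement, $(M,C)$ is thus uniform and independent of $(\bX,\bZ)$.

\emph{Evaluations.} Fix $\bY$ and $\Omega$. For a prefix of $S^{(1)}$, the probability is a product over the groups. For a longer prefix of the script, $M$ is known, and we split the event according to the values of $R_0$ and $R_1$. Each part is an intersection of events on single blocks. In a block, the event consists of conditions on single groups and of at most $d+2$ linear equations on $u$. Its probability is computed by dynamic programming over the groups, the state being the partial sums of the equations. There are at most $2^{d+2}=(n/\e)^{O(1)}$ states.
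\end{proof}

\begin{proof}[Proof of Theorem \ref{blind}]
If $Z$ is constant, let $E$ be the event in Theorem \ref{exchange}. Alice's output is a function of $(x,\tau)$, so at most one $y$ is compatible with $x$, $\tau$ and $E$. This $y$ satisfies $\mu^n(y|x)\le2^{-|\tau|_B+\ell^c}$, which is the second item. If Bob is silent, both items are immediate.

It remains to treat the second cell. For each cell, use independent auxiliary randomness to \emph{retain} it with probability
\[
\min\{1,\ 2^{-|M|-1}/\pp(M,C|\bX,\bZ)\}.
\]
The probability that a cell is not retained equals the distance in Lemma \ref{cell2}, so it is at most $\delta$. For all values $m_0$ and $j_0$,
\begin{equation}\label{retain}
\pp\{M=m_0,\ C=j_0,\ \text{the cell is retained}\,|\,\bX,\bZ\}\le2^{-|M|-1}.
\end{equation}
Let $E$ be the event that $E_0$ holds and all cells are retained. Then $\pp(E)\ge1-\e$, and the first item and the complexity follow from Proposition \ref{main} and Lemma \ref{cell2}.

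Fix $x,z,\tau$, and condition on $X^n=x$ and $Z^n=z$. The remaining variables of different cells are independent. The transcript $\tau$ prescribes every message $M$ and the set of used transfers. On $E\cap\{T=\tau\}$, by item 3 of Proposition \ref{main}, the choice of each used transfer of batch $j$ equals a fixed function of the variables $(\bY,\Omega)$ of batch $j+1$.

Reveal the batches in the order $J,\dots,0$. When batch $j$ is revealed, the required values of its messages and of its used choices are already determined. By \eqref{retain}, a cell meets its requirements and is retained with probability at most $2^{-|M|-1}$ if its transfer is used, and at most $2^{-|M|}$ otherwise. The probability of $E\cap\{T=\tau\}$ is at most the product of these bounds. By item 2 of Proposition \ref{main}, either this event is empty or the product is at most $2^{-|\tau|_B+\poly(\ell)}$.
\end{proof}

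\subsection{Proof of Theorem \ref{key}}

Assume that $k\ge1$, as otherwise there is nothing to prove. Let $T$ be the transcript of step (1), let $E_\lambda=E\cap\{\imath_n\ge\lambda\}$, and put
\[
P(x,z,\tau)=\pp\{X^n=x,\ Z^n=z,\ T=\tau,\ E_\lambda\},\qquad P(z,\tau)=\sum_xP(x,z,\tau).
\]
If $P(x,z,\tau)>0$, the first item of Theorem \ref{blind} gives $|\tau|_A\le h(x|z)-\lambda+\Delta$. With the second item,
\[
P(x,z,\tau)\le\mu^n(z)\,2^{-h(x|z)}\,2^{-|\tau|_B+\Delta}\le\mu^n(z)\,2^{-|\tau|}\,2^{2\Delta-\lambda}.
\]
Split the real distribution and the ideal one according to whether $E_\lambda$ holds. The complement of $E_\lambda$ contributes at most $\pp(E_\lambda^c)\le\pp\{\imath_n<\lambda\}+\e$ to their distance. On $E_\lambda$ the two keys agree. Toeplitz matrices form a universal hash family, so the leftover hash lemma \cite{ill}, applied for each $(z,\tau)$, bounds the contribution of $E_\lambda$ by
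\[
\frac12\sum_{z,\tau}\Bigl(2^k\sum_xP(x,z,\tau)^2\Bigr)^{1/2}
\le 2^{(k+2\Delta-\lambda)/2}\sum_{z,\tau}\bigl(\mu^n(z)2^{-|\tau|}P(z,\tau)\bigr)^{1/2}
\le2^{-\ell}.
\]
The last step uses the Cauchy--Schwarz and Kraft inequalities. Since $2^{-\ell}\le\e/n$, the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{cor2}]
The variable $\imath_n$ is a sum of $n$ i.i.d.\ terms of mean $I(X;Y|Z)$ and variance $V$. Take $\e=1/n$. If $V>0$, the Berry--Esseen theorem gives $\lambda=nI(X;Y|Z)-\sqrt{nV}Q^{-1}(\sigma)-O(1)$ such that $\pp\{\imath_n<\lambda\}+2\e\le\sigma$. If $V=0$, take $\lambda=nI(X;Y|Z)$.

For the last statement take $\e=n^{-a-1}$. As $Z$ is constant, Bob can compute $\imath_n$ on $E$ after step (1). He announces $\lambda=\lfloor\imath_n\rfloor$, and step (2) uses the corresponding $k$. The last display applies to each of the $O(n)$ events $E\cap\{\lfloor\imath_n\rfloor=\lambda\}$ with $k\ge1$, so the keys are $O(\e)$-secure. Their expected length is at least $\E\,\imath_n-\poly(\ell)-O(n\e)$.
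\end{proof}

\section{Appendix A: proof of Theorem \ref{polar}}

Let $b=2^s$. For a uniform index $i$, the parameter $\beta_i$ is obtained by $s$ steps, each of which replaces the current value $\beta$ by $\beta^+$ or $\beta^-$ with equal probabilities. Here $\beta^+=\beta^2$ and $\beta^-\le2\beta-\beta^2$ \cite{ari3}. (The bit-reversal permutation used there does not affect the joint distribution \cite{abbe}.) The value $\beta^-$ is the parameter of the sum of two independent copies. If $\zeta,\zeta'$ are independent copies of $2\sqrt{p(1-p)}$, then $\beta^-=\E(\zeta^2+\zeta'^2-\zeta^2\zeta'^2)^{1/2}$. This function is convex in each variable, so $\beta^-\ge\beta\sqrt{2-\beta^2}$, that is, $1-(\beta^-)^2\le(1-\beta^2)^2$.

It follows that the two steps multiply $w=\beta(1-\beta^2)$ by at most
\[
r_+=\beta(1+\beta^2)\qquad\text{and}\qquad r_-=(2-\beta)(1-\beta^2).
\]
We have $r_\pm\le2$ and $r_+r_-=\beta(2-\beta)(1-\beta^4)\le\min\{15/16,\,4w\}$. For the first bound on the product, distinguish $\beta\le1/2$ and $\beta>1/2$. For $\gamma>0$, the inequality $(2^\gamma-r_+^\gamma)(2^\gamma-r_-^\gamma)\ge0$ gives
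\[
\tfrac12(r_+^\gamma+r_-^\gamma)\le\tfrac12\bigl(2^\gamma+(15/32)^\gamma\bigr)=:\chi ,
\]
and $\chi<1$ for a small absolute $\gamma$. So the value $w_j$ after $j$ steps satisfies $\E w_j^\gamma\le\chi^j$. By Markov's inequality and a union bound, $w_j\le2^{-20}$ for all $s/2\le j\le s$, except with probability exponentially small in $s$.

On this event, each of the last $\lfloor s/2\rfloor$ steps multiplies $\log(1/w)$ by at least $0.95$. A step that takes the smaller of $r_\pm$, which is at most $2\sqrt w$, multiplies it by at least $1.45$. Each step is of this kind with conditional probability at least $1/2$. So at least a third of these steps are of this kind, again except with exponentially small probability. Since $1.45\cdot0.95^2>1$, $\log(1/w_s)$ is then exponentially large in $s$. The theorem follows for a small enough $\alpha$, with $c_0$ chosen to cover small $s$. \qed

\section{Appendix B: proof of Lemma \ref{arith}}

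\emph{The code.} Let $N=2^\ell\ge2n$. Define the integer weights $q_a(1)=\lfloor(N-2)p_a(1)\rfloor+1$ and $q_a(0)=N-q_a(1)$. They are positive and satisfy $q_a(j)\ge(N-2)p_a(j)$. We assign to each word of length $L$ an integer interval $[z,z+w)\subseteq[0,N^L)$. A single bit $u_a$ has $z=u_aq_a(0)$ and $w=q_a(u_a)$. A longer word is cut into halves with parameters $(z',w')$ and $(z'',w'')$, the second half having length $L''$, and
\[
z=z'N^{L''}+w'z'',\qquad w=w'w'' .
\]
Any integer $v$ in the interval determines the word. Indeed, $\lfloor v/N^{L''}\rfloor$ lies in the interval of the first half, which is decoded recursively, and then $\lfloor(v-z'N^{L''})/w'\rfloor$ lies in the interval of the second half.

Let $e=\lfloor\log w\rfloor$ and $v=2^e\lceil z/2^e\rceil$. Then $v$ lies in the interval, and the last $e$ of its $L\ell$ binary digits are zero. It is described by $e$, which takes $O(\ell)$ bits, and by its first $L\ell-e$ digits, where
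\[
L\ell-e\le1+\sum_a\log\frac N{q_a(u_a)}\le1+h_p(u)+L\log\frac N{N-2}=h_p(u)+O(1).
\]
The recursion has $O(\ell)$ levels, and the integers at each level have total length $O(L\ell)$. With fast multiplication \cite{ss} and division, encoding and decoding take $L\,\poly(\ell)$ operations. This proves the first item.

\medskip\noindent
\emph{Shared evaluation.} Addition and multiplication of $m$-bit integers have circuits of size $m(\log m)^{O(1)}$ and depth $(\log m)^{O(1)}$, constructible within the same size bound \cite{ss}. Hence $(e,v)$ is computed from $(u,q)$ by a circuit of XOR, NOT and AND gates, of size $L\,\poly(\ell)$ and depth $\poly(\ell)$, which depends only on $L$ and $\ell$.

The circuit is evaluated as in \cite{gmw,beaver}. The value of each wire is the sum of a share held by Alice and a share held by Bob. For an input, the owner's share is the value and the other share is $0$. XOR and NOT gates are evaluated locally. An AND gate expands into two local products and two products of the form $AB$, where Alice holds the share $A$ and Bob holds the share $B$. Each of the latter uses one transfer:
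\begin{equation}\label{gate}
\text{Alice sends } A'=A+D,\qquad \text{Bob sends } B'=B+C .
\end{equation}
Alice keeps $R_0+AB'$ and Bob keeps $\hat R+CA'$. Since $\hat R=R_0+CD$, these two bits add up to $AB$. Gates at the same depth are evaluated in parallel.

Alice then sends her shares of $e$, Bob announces $e$, and Alice sends her shares of the first $L\ell-e$ digits of $v$. Bob decodes $u$. He now knows both inputs of the circuit, hence every wire, hence every share $A$ of Alice. By \eqref{gate}, he obtains every difference $D$. Conversely, Alice's shares are determined by $u$, her bits $(R_0,R_1)$ and the transcript. With $p$ one also obtains every wire, hence every share $B$ of Bob, and by \eqref{gate} every choice $C$. \qed

\begin{thebibliography}{99}
\small
\bibitem{abbe} E. Abbe, ``Randomness and dependencies extraction via polarization, with applications to Slepian-Wolf coding and secrecy,'' arXiv:1102.1247.
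\bibitem{ac} R. Ahlswede and I. Csisz\'ar, ``Common randomness in information theory and cryptography. I. Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{ari} E. Ar\i kan, ``Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{ari3} E. Ar\i kan, ``Source polarization,'' arXiv:1001.3087.
\bibitem{beaver} D. Beaver, ``Precomputing oblivious transfer,'' \emph{CRYPTO}, 1995.
\bibitem{bbcm} C. H. Bennett, G. Brassard, C. Cr\'epeau and U. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.
\bibitem{bs} G. Brassard and L. Salvail, ``Secret-key reconciliation by public discussion,'' \emph{EUROCRYPT}, 1993.
\bibitem{cba} R. A. Chou, M. R. Bloch and E. Abbe, ``Polar coding for secret-key generation,'' arXiv:1305.4746.
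\bibitem{ck} C. Cr\'epeau and J. Kilian, ``Achieving oblivious transfer using weakened security assumptions,'' \emph{FOCS}, 1988.
\bibitem{cmw} C. Cr\'epeau, K. Morozov and S. Wolf, ``Efficient unconditional oblivious transfer from almost any noisy channel,'' \emph{SCN}, 2004.
\bibitem{gmw} O. Goldreich, S. Micali and A. Wigderson, ``How to play any mental game,'' \emph{STOC}, 1987.
\bibitem{gry} V. Guruswami, A. Riazanov and M. Ye, ``Ar\i kan meets Shannon: polar codes with near-optimal convergence to channel capacity,'' arXiv:1911.03858.
\bibitem{gx} V. Guruswami and P. Xia, ``Polar codes: speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{hau} S. H. Hassani, K. Alishahi and R. Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{htw} M. Hayashi, H. Tyagi and S. Watanabe, ``Secret key agreement: general capacity and second-order asymptotics,'' arXiv:1411.0735.
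\bibitem{ill} R. Impagliazzo, L. Levin and M. Luby, ``Pseudo-random generation from one-way functions,'' \emph{STOC}, 1989.
\bibitem{la} J. Liu and E. Abbe, ``Polynomial complexity of polar codes for non-binary alphabets, key agreement and Slepian-Wolf coding,'' arXiv:1405.0776.
\bibitem{maurer} U. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{mdpd} M. Mishra, B. K. Dey, V. M. Prabhakaran and S. Diggavi, ``Wiretapped oblivious transfer,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{ss} A. Sch\"onhage and V. Strassen, ``Schnelle Multiplikation gro\ss er Zahlen,'' \emph{Computing}, vol. 7, 1971.
\bibitem{sw} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
\bibitem{sbpw} S. M. Sriramu, R. Barsz, E. Polito and A. B. Wagner, ``Fast channel simulation via error-correcting codes,'' \emph{NeurIPS}, 2024.
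\bibitem{srr} D. Sutter, J. M. Renes and R. Renner, ``Efficient one-way secret-key agreement and private channel coding via polarization,'' arXiv:1304.3658.
\bibitem{tvw} H. Tyagi, P. Viswanath and S. Watanabe, ``Interactive communication for data exchange,'' arXiv:1601.03617.
\bibitem{tw} H. Tyagi and S. Watanabe, ``Converses for secret key agreement and secure computing,'' arXiv:1404.5715.
\bibitem{wd} H.-P. Wang and I. Duursma, ``Polar codes' simplicity, random codes' durability,'' arXiv:1912.08995.
\bibitem{yh} E.-H. Yang and D.-K. He, ``Interactive encoding and decoding for one way learning: near lossless recovery with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\end{thebibliography}

\end{document}
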